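\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\newcommand{\Tam}{\mathrm{Tam}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\mathsf T}}

\title{An asymptotic product formula for Tamari maximal chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Thrall's product formula counts the maximal chains of the Tamari lattice up to a factor of polynomial order, and that a typical maximal chain misses the largest possible length by a logarithmic number of steps.
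\end{abstract}

\maketitle

\section*{Introduction}

The \defn{Tamari lattice} $\Tam(n)$ orders the binary trees with $n$ nodes by \defn{rotations}, which replace a subtree $(AB)C$ by $A(BC)$~\cite{Tamari}. A \defn{maximal chain} is a sequence of rotations leading from the left comb to the right comb. Its length can be as small as $n-1$ and as large as $N:=\binom n2$. Let $M_n$ be the number of maximal chains, and let $M_{n,d}$ count those of length $N-d$. Fishel and Nelson~\cite{FN} showed that the longest chains are in bijection with the standard tableaux of shifted staircase shape. Their number is therefore given by Thrall's formula~\cite{Thrall}:
\begin{equation}\label{eq:Thrall}
L_n:=M_{n,0}=\binom n2!\ \prod_{i=1}^{n-1}\frac{(i-1)!}{(2i-1)!}.
\end{equation}
No formula is known for $M_n$; see Table~\ref{table} for small values. Our two main results say that~\eqref{eq:Thrall} is very close to one, although the longest chains form a vanishing proportion of all maximal chains.

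\begin{theorem}\label{thm:count}
There are constants $0<\alpha_1<\alpha_2$ such that, for all large $n$,
\[
n^{\alpha_1}L_n\le M_n\le n^{\alpha_2}L_n .
\]
In particular,
\[
M_n=\Big(\frac{\sqrt e\,n}{8}\Big)^{\binom n2}\Big(\frac4e\Big)^{n/4}\,n^{O(1)}.
\]
\end{theorem}

\begin{theorem}\label{thm:length}
There are constants $0<\gamma_1<\gamma_2$ such that, with probability tending to $1$, the length of a uniformly random maximal chain of $\Tam(n)$ lies between $\binom n2-\gamma_2\log n$ and $\binom n2-\gamma_1\log n$.
\end{theorem}

\begin{table}[h]
\begin{tabular}{c|ccccccc}
$n$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\ \hline
$L_n$ & $1$ & $2$ & $12$ & $286$ & $33592$ & $23178480$ & $108995910720$\\
$M_n$ & $2$ & $9$ & $98$ & $2981$ & $340549$ & $216569887$ & $994441978397$
\end{tabular}
\medskip
\caption{Longest chains \cite[A003121]{OEIS} and maximal chains \cite[A027686]{OEIS} of $\Tam(n)$.}
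\label{table}
\end{table}

There are two motivations for these statements. The first is the enumeration of chains in $\Tam(n)$. Intervals obey the product formula of Chapoton~\cite{Chapoton}, which Bostan, Chyzak and Pilaud~\cite{BCP} refined by ascents and descents, or equivalently by canopy agreements. Counting maximal chains, a problem raised by Knuth~\cite{Knuth}, has remained open. Formulas exist at the two extremes: \eqref{eq:Thrall} for the longest chains, and polynomials in $n$ found by Nelson~\cite{Nelson} for the chains of length $n+i$ with $i$ fixed. We are not aware of an earlier asymptotic estimate of $M_n$. The immediate upper bound, Stanley's count of the maximal chains of the weak order~\cite{Stanley}, exceeds $L_n$ by a factor $2^{(1+o(1))N}$. Theorem~\ref{thm:count} solves Knuth's problem asymptotically, with an error $O(\log n)$ on $\log M_n$. The second motivation is that maximal chains are also the maximal green sequences of the linearly oriented quiver of type $A_{n-1}$~\cite{Keller,BDP}, and the monotone edge paths of Loday's associahedron~\cite{Loday} in the Tamari orientation. Both theorems thus apply to these objects.

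Section~\ref{sec:words} encodes trees by binary words and recalls an action of $\mathfrak{sl}_2$ on these words. Section~\ref{sec:upper} proves the upper bound. There we rescale the generating function of saturated chains so that a Euclidean norm estimate is sharp for the longest chains, and we control all other chains by a spectral gap. Section~\ref{sec:lower} derives the lower bound from the same rescaling, and Section~\ref{sec:end} completes the proofs.

\section{Words and operators}\label{sec:words}

This section gathers the tools common to both bounds. Throughout, $n$ is large and $m:=n-1$.

\subsection{The word of a binary tree}

For a word $w$ on $\{0,1\}$, write $|w|$ for its length and $|w|_0,|w|_1$ for its numbers of $0$'s and $1$'s. Positions are numbered $1,2,\dots$ \emph{from right to left}, $w_x$ is the letter at position $x$, and $\wt(w):=\sum_x x\,w_x$.

The \defn{word} of a tree with left subtree $X$ and right subtree $Y$ is defined recursively by
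\[
w(XY):=r(Y)\,\ell(X),
\]
where $r(Y):=0\,w(Y)$ and $\ell(X):=1\,w(X)$, except that $r$ and $\ell$ of a leaf are empty. Thus $w(T)$ lists the $m$ edges between nodes of $T$ in preorder, visiting right subtrees first, with $1$ for a left edge and $0$ for a right edge. Up to conventions, it is the path that Pr\'eville-Ratelle and Viennot pair with the canopy in~\cite{PRV}. The left comb has word $1^m$, of weight $N$, and the right comb has word $0^m$.

\begin{lemma}\label{lem:rotation}
Let $T\to T'$ be the rotation replacing $(AB)C$ by $A(BC)$. Put $u:=r(C)$ and $k:=\wt w(T)-\wt w(T')$. There are words $p,v$ such that:
\begin{itemize}
\item if $B$ is not a leaf (\defn{type I}), then $w(T)=p\,u\,\underline1\,\underline0\,v$, $\ w(T')=p\,\underline0\,u\,\underline1\,v$, and $k=1+|u|_1$;
\item if $B$ is a leaf (\defn{type II}), then $w(T)=p\,u\,\underline1\,v$, $\ w(T')=p\,\underline0\,u\,v$, and $k=1+|u|_1+|v|$.
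\end{itemize}
A rotation of given type is determined by either one of its two trees, together with the position of any specified underlined letter in the word of that tree.
\end{lemma}

\begin{proof}
We have $w((AB)C)=r(C)\,1\,r(B)\,\ell(A)$ and $w(A(BC))=0\,r(C)\,\ell(B)\,\ell(A)$, and the rest of the word does not change. Each underlined letter stands for the rotated edge or for the edge above $B$, and either edge locates the rotation.
\end{proof}

For $2\le x\le m$, the \defn{elementary move} $D_x$ replaces $10$ by $01$ at positions $x,x-1$. The elementary move $D_1$ replaces $1$ by $0$ at position $1$. A tree is \defn{linear} if each of its nodes has at least one leaf child. The map $w$ is a bijection from the linear trees of $\Tam(n)$ to $\{0,1\}^m$.

\begin{lemma}\label{lem:linear}
Every rotation from a linear tree has $u$ empty. Those of type I, and those of type II with $v$ empty, lead to linear trees and are exactly the elementary moves. All the others lead to nonlinear trees. Consequently, $L_n$ is the number of sequences of elementary moves from $1^m$ to $0^m$.
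\end{lemma}

\begin{proof}
In a linear tree, $C$ and at least one of $A,B$ are leaves, and $v=\ell(A)$ in type II. The tree $T'$ is linear exactly when $A$ is a leaf. Finally, all steps of a chain of length $N$ have $k=1$, so that such a chain never leaves the linear trees.
\end{proof}

\subsection{A statistic on nonlinear trees}

Let $R(T)$ be the sum, over the nodes of $T$, of the number of nodes in their right subtree. Read the leaves of $T$ from left to right, and let $\inv(T)$ be the number of pairs formed by a right leaf and a later left leaf; these are the inversions of the canopy. Observe that $\inv(T)=0$ if and only if $T$ is linear. Define
\[
\delta(T):=N-R(T)-\wt w(T)+\inv(T).
\]
This statistic vanishes on both combs.

\begin{lemma}\label{lem:delta}
For a rotation $T\to T'$, write $\Delta:=\delta(T')-\delta(T)$.
\begin{enumerate}[(i)]
\item In type I, $\inv(T')=\inv(T)$ and $\Delta=-|u|_0$.
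\item In type II, $\Delta\le 2|v|-|u|_0$. If $T$ is nonlinear and $v$ is empty, then $\Delta\le-|u|_0-1$.
\item If $T$ and $T'$ are both linear, then $\Delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree $C$ has $|u|$ nodes, so the rotation increases $R$ by $|u|+1$. In type I no leaf changes side, which gives (i). In type II, only the leaf $B$ changes side, from right to left. Therefore
\[
\Delta=|v|-|u|_0+\#\{\text{right leaves before }B\}-\#\{\text{left leaves after }B\}.
\]
If a right leaf precedes $B$, then so does the whole subtree of its parent, and the edge above this parent is listed in $v$. Hence there are at most $|v|$ such leaves. If $v$ is empty, $B$ is thus the first right leaf, and it is followed by a left leaf as soon as $\inv(T)>0$. This proves (ii). Point (iii) follows from the same formulas and Lemma~\ref{lem:linear}.
\end{proof}

\subsection{An action of $\mathfrak{sl}_2$}

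Consider the Euclidean space with orthonormal basis $\{0,1\}^m$. View $D_x$ as an operator on it, which kills the words to which the move does not apply. Let
\[
a_1:=\sqrt N,\qquad a_x:=\sqrt{(m+x)(m+1-x)}\quad(2\le x\le m),\qquad \Omega(w):=\prod_{x:\,w_x=1}a_1a_2\cdots a_x .
\]
We have $0<a_x\le n$ for all $x$, and $a_1,a_2\ge n/2$. The move $D_x$ divides $\Omega$ by $a_x$. Put $\sE:=\sum_xa_xD_x$ and $\sF:=\sE^\tr$, and let $\sH$ be the diagonal operator $N-2\wt(w)$. These are, in symmetric normalization, the operators used by Proctor~\cite{Proctor}.

\begin{lemma}\label{lem:sl2}
\begin{enumerate}[(i)]
\item For real $\xi,\eta$, the largest eigenvalue of $\xi(\sE+\sF)+\eta\sH$ is $N\sqrt{\xi^2+\eta^2}$.
\item There are orthonormal vectors $\mathbf v_0=1^m,\mathbf v_1,\dots,\mathbf v_N=0^m$ with nonnegative entries such that $\sH\mathbf v_i=(2i-N)\mathbf v_i$, $\ \sE^i\mathbf v_0=i!\binom Ni^{1/2}\mathbf v_i$ and $\sF^{i}\mathbf v_N=i!\binom Ni^{1/2}\mathbf v_{N-i}$.
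\item $L_n=N!/\Omega(1^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[D_x,D_y^\tr]=0$ for $x\ne y$. The operator $[D_x,D_x^\tr]$ is diagonal, equal to $w_{x-1}-w_x$ for $x\ge2$ and to $1-2w_1$ for $x=1$. Moreover $a_2^2-2a_1^2=-2$, and $a_{x+1}^2-a_x^2=-2x$ for $x\ge2$ (with $a_{m+1}=0$). Hence $[\sE,\sF]=\sH$. Since also $[\sH,\sE]=2\sE$ and $[\sH,\sF]=-2\sF$, we obtain a representation of $\mathfrak{sl}_2$ whose extreme weights are $\pm N$. In it, $\xi(\sE+\sF)+\eta\sH$ is conjugate to $\sqrt{\xi^2+\eta^2}\,\sH$, which gives (i). Point (ii) is the standard description of the irreducible subrepresentation generated by $1^m$. Finally, $N!=\langle\mathbf v_N,\sE^N\mathbf v_0\rangle=L_n\,\Omega(1^m)$ by Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Continuous time}

We work with the exponential generating polynomial
\[
Z(\mu):=\sum_dM_{n,d}\frac{\mu^{N-d}}{(N-d)!}.
\]
Since $(N/e)^d\le N!/(N-d)!\le N^d$, we have for all $y>0$
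\begin{equation}\label{eq:compare}
\sum_dM_{n,d}\,(y/e)^d\ \le\ \frac{N!}{(N/y)^N}\,Z(N/y)\ \le\ \sum_dM_{n,d}\,y^d .
\end{equation}
Given a time horizon $\tau>0$, define the following functions of $s\in(0,\tau)$:
\[
c:=\frac1{\sqrt{s(\tau-s)}},\qquad \beta:=\frac{c'}c=\frac{2s-\tau}2\,c^2,\qquad \eps:=nc,\qquad S:=\frac c2(\sE+\sF)+\frac\beta2\sH .
\]
Note that $S$ is the symmetric part of $c\sE+\frac\beta2\sH$. By Lemma~\ref{lem:sl2}\,(i), its largest eigenvalue is
\begin{equation}\label{eq:lambda}
\lambda:=\frac N2\sqrt{c^2+\beta^2}=\frac N4\Big(\frac1s+\frac1{\tau-s}\Big).
\end{equation}

\section{Upper bound}\label{sec:upper}

This section establishes the following weighted estimate, of which the case $z=1$ is the upper bound of Theorem~\ref{thm:count}.

\begin{proposition}\label{prop:upper}
There is a constant $C$ such that, for every fixed $z>0$,
\[
\sum_dM_{n,d}\,z^d=O\big(n^{Cz(1+z)^2}L_n\big).
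\]
\end{proposition}

\subsection{Rescaling}

Fix $y:=ez$, and set $\bar y:=\max(1,y)$ and $K:=5000\,\bar y$. Let $\mu:=N/y$ and $\tau:=\mu+2\sigma$, where $\sigma$ is a constant depending only on $y$. For $n$ large,
\begin{equation}\label{eq:tau}
n^2/(4y)\le\tau\le n^2/y .
\end{equation}
For $s\in[\sigma,\tau-\sigma]$ we have $c^2\le2/(\sigma\tau)$ and $|\beta|\le\tau c^2/2$. This gives $\eps^2\le8y/\sigma$ and $\beta^2/\eps^2\le1/(2\sigma y)$. We choose $\sigma\ge1/y$ large enough to ensure that
\begin{equation}\label{eq:small}
|\beta|\le\eps\le K^{-3}\qquad\text{on }[\sigma,\tau-\sigma],
\end{equation}
and we restrict $s$ to this interval for the rest of the section.

Let $\psi_s(T)$ be the sum of $(s-\sigma)^l/l!$ over all saturated chains from the left comb to $T$, where $l$ is the length of the chain. Then $\partial_s\psi_s(T')=\sum_{T\to T'}\psi_s(T)$. Define
\[
\phi_s(T):=\psi_s(T)\,\frac{c^{N/2-\wt w(T)}\,K^{\delta(T)}}{\Omega(w(T))}.
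\]
This vector satisfies $\partial_s\phi_s=G\phi_s$, where the matrix $G=G(s)$ has diagonal entries $\frac\beta2(N-2\wt w(T))$, and each rotation $T\to T'$ contributes the entry
\begin{equation}\label{eq:entry}
G(T',T)=c^k\,\frac{\Omega(w(T))}{\Omega(w(T'))}\,K^{\Delta}\le\eps^kK^\Delta .
\end{equation}
The inequality holds because, by Lemma~\ref{lem:rotation}, the ratio of the two values of $\Omega$ is a product of $k$ of the numbers $a_x$.

\subsection{A spectral gap}

Let $X:=D_1+D_1^\tr$ be the involution changing the letter at position $1$. The operator $S^\circ:=S-\frac{ca_1}2X$ preserves the number of $1$'s. Denote by $\lambda_j$ its largest eigenvalue on the span of the words with $j$ letters $1$, and put $j^*:=\min(j,m-j)$. The next lemma measures what is lost by forbidding $D_1$.

\begin{lemma}\label{lem:gap}
For $0\le j\le m$, we have $\lambda-\lambda_j\ge\eps/33$ and $\lambda-\lambda_j\ge\eps^2j^*/(2112\,\bar y)$.
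\end{lemma}

\begin{proof}
Let $f$ be a unit eigenvector for $\lambda_j$, supported on words with $j$ letters $1$. Then $Xf$ is a unit vector orthogonal to $f$. The only terms of $S^\circ$ that do not commute with $X$ are $\frac{ca_2}2(D_2+D_2^\tr)$ and the diagonal term $-\beta w_1$. Hence $\|XS^\circ X-S^\circ\|\le ca_2+|\beta|\le2\eps$, and
\[
\langle f,Sf\rangle=\lambda_j,\qquad\langle f,SXf\rangle=\frac{ca_1}2\ge\frac\eps4,\qquad\langle Xf,SXf\rangle\ge\lambda_j-2\eps .
\]
The Rayleigh quotient of $f+\frac18Xf$ is therefore at least $\lambda_j+\frac{64}{65}\cdot\frac{\eps}{32}$. This proves the first inequality, which implies the second one when $\eps j^*\le64\bar y$.

Assume now that $\eps j^*>64\bar y$. On $[\tau/4,3\tau/4]$ we would have $\eps j^*\le3n^2/\tau\le12y$ by~\eqref{eq:tau}. So $s$ lies outside this interval, and $|\beta|\ge\tau c^2/4\ge\eps^2/(16y)$. A word with $j$ letters $1$ satisfies $|N-2\wt(w)|\le N-j^{*2}$, and has at most $2j^*$ factors equal to $10$ or $01$. Bounding the row sums of $S^\circ$ gives
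\[
\lambda_j\le\frac{|\beta|}2(N-j^{*2})+\eps j^* .
\]
As $\lambda\ge N|\beta|/2$, we get $\lambda-\lambda_j\ge\eps j^*\big(\frac{\eps j^*}{32y}-1\big)\ge\eps j^*\ge\eps^2j^*$.
\end{proof}

\subsection{Block estimates}

We split $G$ into four blocks, using the index $0$ for linear trees and $1$ for nonlinear trees. For instance, $G_{10}$ records the rotations from linear to nonlinear trees. Recall that a nonnegative matrix whose row and column sums are at most $\rho$ has Euclidean operator norm at most~$\rho$.

\begin{lemma}\label{lem:blocks}
For all vectors $f$ and $g$ indexed by linear and nonlinear trees respectively:
\begin{enumerate}[(i)]
\item $\langle f,G_{00}f\rangle\le\lambda\|f\|^2$;
\item $\|G_{10}\|\le2K^2\eps^2$ and $\|G_{01}\|\le\eps/1000$;
\item $\langle g,G_{11}g\rangle\le(\lambda-\eps/100)\|g\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemmas~\ref{lem:linear} and~\ref{lem:delta}\,(iii) give $G_{00}=c\sE+\frac\beta2\sH$, whose symmetric part is $S$.

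\smallskip
(ii) By~\eqref{eq:entry}, \eqref{eq:small} and Lemma~\ref{lem:delta}\,(ii), the entry of a rotation of type II is at most
\[
\eps\,(\eps K^2)^{|v|}K^{-|u|},
\]
with an additional factor $1/K$ if $T$ is nonlinear and $v$ is empty. By Lemma~\ref{lem:rotation}, such a rotation is determined by $|u|$, $|v|$ and either one of $T,T'$. Since $\eps K^2\le1/K$, summing geometric series shows that the rotations of type II with $v$ nonempty form a matrix of norm at most $2K^2\eps^2$. This bounds $G_{10}$ by Lemma~\ref{lem:linear}. In the same way, the rotations of type II with $T$ nonlinear and $v$ empty form a matrix of norm at most $2\eps/K$. Altogether,
\begin{equation}\label{eq:typeII}
\text{the rotations of type II from nonlinear trees have norm at most }4\eps/K\le\eps/1000 .
\end{equation}
This bounds $G_{01}$, because rotations of type I preserve $\inv$.

\smallskip
(iii) Write $G_{11}=P_1+P_2+P_3$ as follows. The matrix $P_1$ consists of the diagonal and the rotations of type I with $|u|_1=0$. The matrix $P_2$ consists of the other rotations of type I, and $P_3$ of the rotations of type II. Both $P_1$ and $P_2$ preserve $j=|w(T)|_1$, so we study them for a fixed~$j$.

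A rotation in $P_1$ acts on the word as an elementary move $D_x$ with $x\ge2$, and its entry is $ca_xK^{-|u|}\le ca_x$. By Lemma~\ref{lem:rotation}, for each $x$, at most one such rotation leaves a given tree and at most one enters it. Let $\pi>0$ be the Perron eigenvector of $S^\circ$ on the words with $j$ letters $1$, and set $\tilde\pi(T):=\pi(w(T))$. We have just shown that
\[
\tfrac12(P_1+P_1^\tr)\,\tilde\pi\le\lambda_j\,\tilde\pi\qquad\text{entrywise.}
\]
The matrix on the left is symmetric and nonnegative off the diagonal. Its largest eigenvalue is thus at most $\lambda_j$, by the Perron--Frobenius theorem.

For a rotation in $P_2$, we have $|u|_1\ge1$, and $|u|_0\ge1$ since $u$ starts with $0$. By~\eqref{eq:entry} and Lemma~\ref{lem:delta}\,(i), its entry is at most $\eps^2/K$. It is determined by either of its trees together with a letter $1$, and also together with a letter $0$. Each row and each column of $P_2$ therefore has at most $j^*$ nonzero entries, and $\|P_2\|\le\eps^2j^*/K\le(\lambda-\lambda_j)/2$ by Lemma~\ref{lem:gap}.

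Using Lemma~\ref{lem:gap} again, the Rayleigh quotients of $P_1+P_2$ are at most $(\lambda+\lambda_j)/2\le\lambda-\eps/66$, for every $j$. Since $\|P_3\|\le\eps/1000$ by~\eqref{eq:typeII}, the claim follows.
\end{proof}

\subsection{Proposition~\ref{prop:upper} by a differential inequality}

We finish with the classical logarithmic norm estimate for linear differential equations~\cite{Dahlquist}, applied blockwise. Let $f_s$ and $g_s$ be the restrictions of $\phi_s$ to linear and nonlinear trees. Both are nonzero for $s>\sigma$, and Lemma~\ref{lem:blocks} yields
\[
\partial_s\|f_s\|\le\lambda\|f_s\|+\frac\eps{1000}\|g_s\|,\qquad
\partial_s\|g_s\|\le\Big(\lambda-\frac\eps{100}\Big)\|g_s\|+2K^2\eps^2\|f_s\| .
\]
Hence the logarithmic derivative of $\|f_s\|+\|g_s\|$ is at most $\lambda+2K^2\eps^2$.

At both ends of $[\sigma,\tau-\sigma]$, the function $c$ equals $c_0:=(\sigma(\mu+\sigma))^{-1/2}$. At time $\sigma$, the only nonzero entry of $\phi$ is $c_0^{-N/2}/\Omega(1^m)$. At time $\tau-\sigma$, its entry at the right comb is $c_0^{N/2}Z(\mu)$. Moreover, by~\eqref{eq:lambda}, \eqref{eq:tau} and $\sigma\ge1/y$,
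\[
\int_\sigma^{\tau-\sigma}\lambda\,ds=\frac N2\log\frac{\mu+\sigma}\sigma,\qquad
\int_\sigma^{\tau-\sigma}\eps^2\,ds=\frac{2n^2}\tau\log\frac{\mu+\sigma}\sigma\le16\,y\log n .
\]
With Lemma~\ref{lem:sl2}\,(iii), we conclude that
\[
Z(\mu)\le\frac{(\mu+\sigma)^N}{\Omega(1^m)}\,n^{32K^2y}\le e^{\sigma y}\,n^{32K^2y}\,L_n\,\frac{\mu^N}{N!}.
\]
As $y=ez$ and $K=5000\max(1,y)$, the left inequality of~\eqref{eq:compare} gives Proposition~\ref{prop:upper}.\qed

\section{Lower bound}\label{sec:lower}

The lattice $\Tam(3)$ is a pentagon, with one side of length $3$ and one of length $2$. We produce many maximal chains by repeatedly replacing the former by the latter inside a longest chain.

\begin{proposition}\label{prop:lower}
There is a constant $\alpha_1>0$ such that $M_n\ge n^{\alpha_1}L_n$ for all large $n$.
\end{proposition}

In this section we take $\tau:=N$. For $1\le s\le N/2$, the function $\eps$ is decreasing, and
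\begin{equation}\label{eq:range}
2/s\le\eps^2\le8/s,\qquad|\beta|\le1/(2s)\le\eps .
\end{equation}

\subsection{The top eigenvector}

By Lemma~\ref{lem:sl2}\,(ii) and the identity $cs=1/(c(N-s))$, the two vectors
\begin{equation}\label{eq:pastfuture}
c^{\sH/2}e^{s\sE}\mathbf v_0\qquad\text{and}\qquad c^{-\sH/2}e^{(N-s)\sF}\mathbf v_N
\end{equation}
are both positive multiples of $\sum_i\binom Ni^{1/2}(cs)^i\mathbf v_i$. Let $\Phi=\Phi_s$ be the corresponding unit vector, which has nonnegative entries. The first vector in~\eqref{eq:pastfuture} solves the linear differential equation with matrix $c\sE+\frac\beta2\sH$. Its norm is $(csN)^{N/2}$, whose logarithmic derivative is $\lambda$. It follows that $\langle\Phi,S\Phi\rangle=\lambda$, and so $S\Phi=\lambda\Phi$.

Put $Y:=D_1D_2D_1$. This operator turns a final $11$ into $00$, along the long side of the pentagon formed by the three lowest nodes of a linear tree.

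\begin{lemma}\label{lem:overlap}
For $1\le s\le N/2$, we have $\langle\Phi,Y\Phi\rangle\ge\kappa$, where $\kappa:=1/(4\cdot80^3)$.
\end{lemma}

\begin{proof}
Split $\Phi$ into four vectors $\Phi_{11},\Phi_{10},\Phi_{01},\Phi_{00}$, indexed by $\{0,1\}^{m-2}$, according to the last two letters. We must bound $\langle\Phi_{00},\Phi_{11}\rangle$ from below. Let
\[
W:=\frac c2\sum_{x=1}^3a_x(D_x+D_x^\tr)-\beta(w_1+2w_2),\qquad Q:=\lambda+5\eps-(S-W).
\]
The operator $Q$ involves only the positions $x\ge3$, so it acts in the same way on each of the four components. By~\eqref{eq:range} we have $\|W\|\le9\eps/2$, so $Q$ is positive definite. Its off-diagonal entries are nonpositive, so $Q^{-1}$ has nonnegative entries.

The eigenvalue equation reads $Q\Phi=(5\eps+W)\Phi$, and the matrix $5\eps+W$ has nonnegative entries. As $ca_1,ca_2\ge\eps/2$, we deduce that
\[
\|Q\Phi_\omega\|\le10\eps\qquad\text{and}\qquad\Phi_\omega\ge\frac\eps4\,Q^{-1}\Phi_{\omega'}\ \text{ entrywise}
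\]
whenever $\omega$ and $\omega'$ are neighbors in the list $11,10,01,00$. Choose $\omega$ with $\|\Phi_\omega\|\ge1/2$, so that $\langle\Phi_\omega,Q\Phi_\omega\rangle\le20\eps\|\Phi_\omega\|^2$. We propagate the entrywise inequality from $\omega$ to both ends of the list, and then apply Jensen's inequality to the spectral measure of $Q$. This gives
\[
\langle\Phi_{00},\Phi_{11}\rangle\ge\Big(\frac\eps4\Big)^3\langle\Phi_\omega,Q^{-3}\Phi_\omega\rangle\ge\Big(\frac\eps4\Big)^3\frac{\|\Phi_\omega\|^2}{(20\eps)^3}\ge\kappa .\qedhere
\]
\end{proof}

\subsection{Pentagons in a random longest chain}

A \defn{timed chain} is a maximal chain whose rotations carry increasing times in $[0,N]$. Timed chains have total Lebesgue measure $Z(N)$, and the longest ones have measure $Z_0:=L_nN^N/N!$. Let $\mathbb P$ be the normalized measure on the longest timed chains. For a time interval $I$, let $\cA_I$ be the event that the moves $D_x$ with $x\le3$ performed during $I$ are exactly $D_1,D_2,D_1$, in this order. The moves with $x\ge4$ are not restricted.

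Set $\theta:=\kappa/54$, and consider the intervals $I_i:=[\theta^2i^2,\theta^2(i+1)^2]$ for the integers $\theta^{-2}\le i\le n$. They lie in $[1,N/2]$ and have disjoint interiors.

\begin{lemma}\label{lem:event}
For each of these intervals $I$, we have $\mathbb P(\cA_I)\ge\theta^3\kappa/12$.
\end{lemma}

\begin{proof}
Write $I=[s,t]$. By~\eqref{eq:range}, $2\theta\le\eps(s)|I|\le9\theta$. Let $\sE':=\sum_{x\ge4}a_xD_x$, and define
\[
\cU:=e^{-\int_I\lambda}\,c(t)^{\sH/2}e^{|I|\sE}c(s)^{-\sH/2},\qquad
\cU':=e^{-\int_I\lambda}\,c(t)^{\sH/2}e^{|I|\sE'}c(s)^{-\sH/2}.
\]
These are the propagators from $s$ to $t$ of the differential equations with matrices $c\sE+\frac\beta2\sH-\lambda$ and $c\sE'+\frac\beta2\sH-\lambda$. The first matrix has negative semidefinite symmetric part, so $\|\cU\|\le1$. Also $0\le\cU'\le\cU$ entrywise, so $\|\cU'\|\le1$. The same bounds hold on every subinterval of $I$, and the two matrices differ by at most $3\eps(s)$ in norm. Duhamel's formula thus gives
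\[
\|\cU-\cU'\|\le3\eps(s)|I|\le\kappa/2 .
\]
We have seen that $\cU\Phi_s=\Phi_t$. As $\cU$ is a contraction, this implies $\cU^\tr\Phi_t=\Phi_s$.

When $D_x$ is given the weight $a_x$, all longest chains get the same weight $\Omega(1^m)$. Since $D_1$ and $D_2$ commute with $\sE'$, we obtain
\[
\mathbb P(\cA_I)=\frac{|I|^3}6\,a_1^2a_2\,
\frac{\big\langle e^{(N-t)\sF}\mathbf v_N,\ e^{|I|\sE'}\,Y\,e^{s\sE}\mathbf v_0\big\rangle}{\big\langle e^{(N-t)\sF}\mathbf v_N,\ e^{|I|\sE}\,e^{s\sE}\mathbf v_0\big\rangle}
=\frac{|I|^3}6\,a_1^2a_2\,c(s)^3\,\langle\Phi_t,\cU'Y\Phi_s\rangle .
\]
The second equality uses~\eqref{eq:pastfuture} and $c^{\sH/2}Y=c^3Yc^{\sH/2}$. The last scalar product is at least $\langle\Phi_s,Y\Phi_s\rangle-\kappa/2$, hence at least $\kappa/2$ by Lemma~\ref{lem:overlap}. The factor in front of it is at least $(\eps(s)|I|)^3/48\ge\theta^3/6$.
\end{proof}

\subsection{Proposition~\ref{prop:lower} by taking shortcuts}

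On the event $\cA_I$, the subtree formed by the three lowest nodes goes from the left comb to the right comb in three rotations. All other rotations performed during $I$ carry this subtree as a block. We may therefore replace these three rotations by the two rotations of the short side of the pentagon, performed at any two increasing times in $I$. The result is again a timed chain, and the replacement multiplies the measure by $(|I|^2/2)/(|I|^3/6)=3/|I|$.

This can be done simultaneously in any subset of the intervals $I_i$. Distinct subsets yield disjoint families of timed chains, since the subset consists of the intervals during which a nonlinear tree is visited. Summing over subsets and applying Jensen's inequality, we get
\[
\frac{Z(N)}{Z_0}\ge\mathbb E\prod_i\Big(1+\frac{3}{|I_i|}\mathbf 1_{\cA_{I_i}}\Big)\ge\exp\sum_i\mathbb P(\cA_{I_i})\log\Big(1+\frac3{|I_i|}\Big).
\]
Here $|I_i|=\theta^2(2i+1)\ge2$, so the logarithm is at least $1/|I_i|$. By Lemma~\ref{lem:event}, the sum is at least $\frac{\theta\kappa}{24}\log n-O(1)$. Finally, $M_n/L_n\ge Z(N)/Z_0$ by~\eqref{eq:compare} with $y=1$. This proves Proposition~\ref{prop:lower} for any $\alpha_1<\theta\kappa/24$.\qed

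\section{Counts and lengths}\label{sec:end}

It remains to assemble the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The inequalities are Propositions~\ref{prop:lower} and~\ref{prop:upper}, the latter at $z=1$. For the last assertion, we insert in~\eqref{eq:Thrall} Stirling's formula for $N!$ and the estimates
\[
\frac{(2i-1)!}{(i-1)!}=\frac{1+O(1/i)}{\sqrt2}\Big(\frac{4i}e\Big)^i,\qquad\sum_{i\le m}i\log i=N\log m-\frac{m^2}4+O(\log n).
\]
This yields $\log L_n=N\big(\log\frac n8+\frac12\big)+\frac n4\log\frac4e+O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $N-d$ be the length of a uniformly random maximal chain. Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\mathbb E[z^d]=O(n^{Cz(1+z)^2-\alpha_1})$ for each fixed $z>0$. With $z=2$, Markov's inequality shows that $d\le\gamma_2\log n$ with probability tending to $1$, provided that $\gamma_2\log2>18C$. Next, fix $z<1$ with $4Cz\le\alpha_1/2$. The probability that $d\le\gamma_1\log n$ is then $O(n^{\gamma_1\log(1/z)-\alpha_1/2})$, which tends to $0$ for $\gamma_1$ small enough.
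\end{proof}

\begin{remark}
Schilling, Thi\'ery, White and Williams~\cite{STWW} proved that the expected number of braid moves in the commutation class corresponding to the longest chains is exactly $1$. In our terms, they count the occurrences of $D_1,D_2,D_1$ as three \emph{consecutive} steps. The polynomial factor in Proposition~\ref{prop:lower} comes from letting many other rotations take place while the pentagon is being traversed.
\end{remark}

\begin{remark}
We have not tried to optimize $\alpha_1$ and $\alpha_2$, and our values are very far apart. We do not prove that $\log(M_n/L_n)/\log n$ converges. Whether $M_n/L_n$ is asymptotic to a constant times a power of $n$, and with which exponent, is left open.
\end{remark}

\end{document}
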